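\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[allcolors=blue,colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\NL}{\operatorname{NL}}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title[Small liquid drops are balls]{A short transport proof that small liquid drops are balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Julin's theorem that, in every dimension $n\geq 3$, balls of small mass are the only minimizers of perimeter plus Coulomb energy. The argument compares the Brenier map of a set with a truncation of its electric field. It uses no quantitative isoperimetric inequality and no existence or regularity theory for minimizers, and it gives an explicit range of masses.
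\end{abstract}

\maketitle

\section{Introduction}

This note concerns the problem
\begin{equation}
\label{energy}
\min \big\{ P(F) + \NL(F) \, : \, |F|=m \big\}, \qquad
\NL(F):=\int_F\int_F \frac{dy\,dx}{|x-y|^{n-2}},
\end{equation}
among sets $F\subset\R^n$ of finite perimeter $P(F)$. Sets which differ by a null set are identified, and $\omega_n=|B_1|$ is the volume of the unit ball. For $n=3$ this is Gamow's liquid drop model of the nucleus \cite{Ga}. At fixed volume the ball is the best set for the first term and the worst for the second. We prove that the first term prevails when the mass is small.

\begin{theorem}
\label{mainthm}
Let $n\geq 3$ and
\[
0<m<m_n:=\omega_n\big((4n+14)\,\omega_n\big)^{-n/3}.
\]
Then the ball of volume $m$ is, up to a translation, the unique minimizer of \eqref{energy}.
\end{theorem}

With an unspecified $m_n>0$, the theorem is due to Julin \cite{Ju} and, independently for $n\leq 7$, to Kn\"upfer and Muratov \cite{KM}. Proofs for more general Riesz kernels in all dimensions are in \cite{BC,FFMMM}. All of them rest on a quantitative isoperimetric inequality. Julin uses the strong form of Fusco and Julin \cite{FJ}, whose proof depends on the regularity theory for almost minimizers of the perimeter; see Hensel and Laux \cite{HL} for a recent approach to such inequalities by calibrations.

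For $n=3$ an explicit range of masses was found by Chodosh and Ruohoniemi \cite{CR}. The optimal range was then determined by Chodosh and Gianocca \cite{CG}, and for $n=4$ by Gao and Zhang \cite{GZ}. These arguments are specific to their dimensions, and they work with the Euler--Lagrange equation, after existence and regularity of a minimizer have been established. Our range is far from optimal: $m_3=1/26$, while the true threshold for \eqref{energy} is about $1.76$. The aim here is a simple proof for all $n$.

Apart from the classical isoperimetric theorem and the approximation of sets by smooth ones, the only substantial result we quote is the Brenier--McCann theorem. Three ideas are borrowed. As in \cite{Ju}, we bound the loss of Coulomb energy by the gain in perimeter. As in Figalli, Maggi and Pratelli \cite{FMP}, who build on Gromov's proof of the isoperimetric inequality \cite{Gr}, we use the gain in perimeter to control $DT-I$ inside the set and $1-|T|$ on its boundary, where $T$ is the Brenier map onto the ball. Finally we use, and reprove, the sharp pointwise bound for the gradient of a Newton potential found in Tkachev \cite{Tk}; the same computation appears in \cite[Lemma 4.1]{GZ}.

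The step which seems to be new is to compare $T(x)$ with the electric field generated at $x$ by the part of the set where $|T|<|T(x)|$. In \cite{FMP} the map $T$ is compared with a translation, which requires a Poincar\'e-type trace inequality on a modified set. Our comparison requires only the divergence theorem. Related sharp inequalities between the untruncated field, the Coulomb energy and the torsional rigidity were recently obtained by Wang and Zhang \cite{WZ}; they are not used here.

\section{Proofs}

We will show that every set $E\subset\R^n$ of finite perimeter with $|E|=\omega_n$ satisfies
\begin{equation}
\label{deficit}
\NL(B_1)-\NL(E)\leq (4n+14)\,\omega_n\,\big(P(E)-P(B_1)\big).
\end{equation}
Theorem \ref{mainthm} then follows by scaling. We use optimal transport in the following standard form, due to Brenier \cite{Br} and McCann \cite{Mc}; see also \cite[Theorems 2.12 and 4.8]{Vi}.

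\begin{theorem}
\label{brenier}
Let $E\subset\R^n$ be a bounded open set with $|E|=\omega_n$. There is a convex $1$-Lipschitz function $\varphi:\R^n\to\R$ whose gradient pushes the Lebesgue measure on $E$ forward to the Lebesgue measure on $B_1$. Moreover $\det\nabla^2\varphi=1$ a.e.\ in $E$, where $\nabla^2\varphi$ is the density of the absolutely continuous part of the distributional Hessian.
\end{theorem}

(To make the potential finite and $1$-Lipschitz on all of $\R^n$, one replaces it by the supremum of its affine minorants with slope in $\overline B_1$. This does not change it in $E$.)

We also record two elementary facts. If $|E|=\omega_n$ and $0<\alpha<n$, then, since the kernel is radially decreasing,
\begin{equation}
\label{kernel}
\int_E\frac{dy}{|x-y|^{\alpha}}\leq\int_{B_1}\frac{dz}{|z|^{\alpha}}=\frac{n\omega_n}{n-\alpha}\qquad\text{for all }x\in\R^n.
\end{equation}
By symmetry and Newton's theorem,
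\begin{equation}
\label{ball}
\NL(B_1)=2\int_{B_1}\int_{B_{|x|}}\frac{dy\,dx}{|x-y|^{n-2}}=2\omega_n\int_{B_1}|x|^2\,dx.
\end{equation}

Formula \eqref{ball} assembles the ball one spherical layer at a time. The next lemma does the same for a general set, with the level sets of a function $w$ as layers. Let
\[
K(z):=\frac{z}{\omega_n|z|^n},\qquad\text{so that}\quad \Div K=n\,\delta_0 .
\]
The case to keep in mind is $E=B_1$ and $w=\frac12(1-|x|^2)$, where the field below is $Z(x)=x$ and both (ii) and (iii) are equalities.

\begin{lemma}
\label{field}
Let $E\subset\R^n$ be a bounded open set with smooth boundary and $|E|=\omega_n$, and let $w\in C^1(\overline E)$ be non-negative. For $x\in E$ define
\[
E_x:=\{y\in E: w(y)>w(x)\},\qquad Z(x):=\int_{E_x}K(x-y)\,dy .
\]
Then
\begin{enumerate}
\item[(i)] $|Z|\leq n$,
\smallskip
\item[(ii)] $\displaystyle 2\omega_n\int_E|Z|^2\,dx\leq\NL(E)$,
\smallskip
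\item[(iii)] $\displaystyle \int_E\big(\nabla w\cdot Z+nw\big)\,dx\leq n\int_{\partial E}w\,d\Ha^{n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{kernel} with $\alpha=n-1$,
\begin{equation}
\label{Kbound}
\int_E|K(x-y)|\,dy\leq n\qquad\text{for all }x\in\R^n,
\end{equation}
which gives (i).

For any $a\in\R^n$, polar coordinates give
\[
\int_{\R^n}\frac{(2a\cdot z-|z|^2)_+}{|z|^n}\,dz
=\int_{\partial B_1}\int_0^\infty(2a\cdot\theta-r)_+\,dr\,d\Ha^{n-1}(\theta)
=2\int_{\partial B_1}(a\cdot\theta)_+^2\,d\Ha^{n-1}(\theta)=\omega_n|a|^2 .
\]
Restricting the integral to $z=x-y$ with $y\in E_x$, and dropping the positive part, we get
\[
2\omega_n\,a\cdot Z(x)-\int_{E_x}\frac{dy}{|x-y|^{n-2}}\leq\omega_n|a|^2 .
\]
The choice $a=Z(x)$ yields the pointwise bound mentioned in the introduction,
\[
\omega_n|Z(x)|^2\leq\int_{E_x}\frac{dy}{|x-y|^{n-2}} .
\]
Integrate over $x\in E$. The kernel is symmetric and the conditions $y\in E_x$ and $x\in E_y$ exclude each other, so the integral of the right-hand side is at most $\frac12\NL(E)$. This is (ii).

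For (iii), fix $y\in E$ and let $\nu$ be the outer unit normal of $E$. The Lipschitz function $x\mapsto\min\{w(x),w(y)\}$ has gradient $\chi_{E_x}(y)\nabla w(x)$ for a.e.\ $x$. Multiply this function by $K(x-y)$, apply the divergence theorem in $E\setminus \overline{B_\rho(y)}$, and let $\rho\to0$. The result is
\[
\int_E\chi_{E_x}(y)\,\nabla w(x)\cdot K(x-y)\,dx+nw(y)
=\int_{\partial E}\min\{w(x),w(y)\}\,K(x-y)\cdot\nu(x)\,d\Ha^{n-1}(x).
\]
Since $w\geq0$, the last integrand is at most $w(x)|K(x-y)|$. Integrating over $y\in E$ and using Fubini's theorem and \eqref{Kbound}, we obtain (iii).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{mainthm}.}]
In the first two steps we prove \eqref{deficit} for a bounded open set $E$ with smooth boundary and $|E|=\omega_n$. We omit $dx$ and $d\Ha^{n-1}$ from the integrals.

\smallskip
\noindent\textbf{Step 1: What the perimeter controls.}
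Let $\varphi$ be as in Theorem \ref{brenier} and let $T_k:=\nabla(\varphi*\eta_k)$, where $(\eta_k)$ is a sequence of standard mollifiers. Then $T_k$ is smooth, $|T_k|\leq1$, and $DT_k$ is symmetric and positive semidefinite. By the Lebesgue differentiation theorem for measures, $T_k\to\nabla\varphi$ and $DT_k\to\nabla^2\varphi$ a.e. Dominated convergence gives
\begin{equation}
\label{limits}
\int_E|T_k|^2\to\int_{B_1}|x|^2
\qquad\text{and}\qquad
\varepsilon_k:=2n\int_E(1-\det DT_k)_+\to0 .
\end{equation}
Fix $k$, write $T=T_k$ and $A=DT$, and set
\[
w:=\frac{1-|T|^2}{2},\qquad d:=\Div T-n+2n(1-\det A)_+ .
\]
We have $0\leq w\leq\frac12$, and $w\leq1-|T|\leq1-T\cdot\nu$ on $\partial E$. Since $n|E|=P(B_1)$, the divergence theorem gives
\begin{equation}
\label{perimeter}
\int_E d+\int_{\partial E}w\leq P(E)-P(B_1)+\varepsilon_k .
\end{equation}
Let $\mu_1,\dots,\mu_n\geq0$ be the eigenvalues of $A$. By the arithmetic--geometric mean inequality, $\sum_i\sqrt{\mu_i}\geq n(\det A)^{1/(2n)}\geq n\min\{1,\det A\}$, and therefore
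\[
\sum_i(\sqrt{\mu_i}-1)^2=\Div T+n-2\sum_i\sqrt{\mu_i}\leq d .
\]
In particular $d\geq0$. Since $\mu_i-1=(\sqrt{\mu_i}-1)^2+2(\sqrt{\mu_i}-1)$, the operator norm of $A-I$ satisfies
\begin{equation}
\label{matrix}
\|A-I\|\leq d+2\sqrt d .
\end{equation}

\smallskip
\noindent\textbf{Step 2: Comparison of the map with the field.}
Let $Z$ be the field of Lemma \ref{field} for this $w$, and put $Y:=T-Z$. By (i), $|Y|\leq n+1$. The divergence theorem applied to $wT$ gives
\[
\int_E\big(\nabla w\cdot T+w\Div T\big)=\int_{\partial E}w\,T\cdot\nu\geq-\int_{\partial E}w .
\]
Subtract this from (iii). As $\nabla w=-AT$ and $w(\Div T-n)\leq wd\leq d/2$, we find
\begin{equation}
\label{linear}
\int_E (AT)\cdot Y\leq\frac12\int_E d+(n+1)\int_{\partial E}w .
\end{equation}
On the other hand, by \eqref{matrix} and $|T|\leq1$, at every point of $E$ we have
\[
\begin{split}
|T|^2-|Z|^2&=2\,T\cdot Y-|Y|^2\\
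&\leq2(AT)\cdot Y+2d\,|Y|+4\sqrt d\,|Y|-|Y|^2\\
&\leq2(AT)\cdot Y+(2n+6)\,d ,
\end{split}
\]
where the last line uses $|Y|\leq n+1$ and $4\sqrt d\,|Y|-|Y|^2\leq4d$. We integrate this inequality and apply (ii), \eqref{linear} and \eqref{perimeter}:
\[
\int_E|T|^2-\frac{\NL(E)}{2\omega_n}
\leq(2n+7)\int_E d+(2n+2)\int_{\partial E}w
\leq(2n+7)\big(P(E)-P(B_1)+\varepsilon_k\big).
\]
Letting $k\to\infty$ and using \eqref{limits} and \eqref{ball}, we obtain \eqref{deficit}.

\smallskip
\noindent\textbf{Step 3: Conclusion.}
Let $E$ be any set of finite perimeter with $|E|=\omega_n$. There are bounded open sets $E_j$ with smooth boundary such that $|E_j\triangle E|\to0$ and $P(E_j)\to P(E)$ \cite[Chapter 13]{Ma}. After dilations by factors tending to one, we may assume $|E_j|=\omega_n$. By \eqref{kernel} with $\alpha=n-2$,
\[
|\NL(E_j)-\NL(E)|\leq n\omega_n|E_j\triangle E|\to0 ,
\]
so \eqref{deficit} holds for $E$.

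Finally, let $F$ be a set of finite perimeter with $|F|=m<m_n$. Write $F=rE$ with $r=(m/\omega_n)^{1/n}$ and $|E|=\omega_n$. By \eqref{deficit},
\[
\begin{split}
P(F)+\NL(F)-P(B_r)-\NL(B_r)
&=r^{n-1}\Big(P(E)-P(B_1)-r^3\big(\NL(B_1)-\NL(E)\big)\Big)\\
&\geq r^{n-1}\big(1-(4n+14)\,\omega_n r^3\big)\big(P(E)-P(B_1)\big).
\end{split}
\]
The middle factor is positive because $m<m_n$. By the isoperimetric theorem \cite[Theorem 14.1]{Ma}, the last factor is non-negative and vanishes only if $E$ is a ball. Hence $B_r$ is a minimizer, and every minimizer is a translate of it.
\end{proof}

\end{document}
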